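\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\epsilon}

\title{Rounded corners create interior hot spots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of de Dios Pont, in every large dimension there is a convex body whose first nonconstant Neumann eigenfunction attains its extrema only in the interior. We give a short proof of this theorem. The bodies are defined by one explicit smooth inequality, and the interior maximum comes from rounding the corners of a long rectangle.
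\end{abstract}

\setlength{\parskip}{.5em}

\section{Introduction}

Consider the first nonconstant Neumann eigenfunction of the Laplacian on a bounded domain in $\R^d$. Rauch's \emph{hot spots} conjecture of 1974 predicts that its largest and smallest values are found on the boundary. Some restriction on the domain is needed, since Burdzy and Werner \cite{BW} found a planar counterexample with holes.

In the plane, positive results cover various elongated or symmetric domains \cite{BB,JN,AB04} and all triangles \cite{JM}. A recent preprint \cite{OAI} treats all smooth simply connected planar domains.

In higher dimensions there are positive results for cylinders \cite{Kaw} and for analogues of some of the planar classes \cite{KR}. Steinerberger \cite{Ste} bounded the ratio between the maximum of the eigenfunction and its maximum on the boundary, and the optimal bound was found in \cite{DHT}. Atar and Burdzy \cite{AB26} have constructed a starlike counterexample in $\R^3$.

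The conjecture for convex sets goes back to Kawohl \cite{Kaw}. It was disproved in all large dimensions by de Dios Pont \cite{dDP}, whose proof is the only one we know of. The purpose of this paper is to give a simpler one.

\begin{definition}
A \emph{convex body} is a compact convex set $\Omega\subset\R^d$ with nonempty interior. A \emph{first eigenfunction} $\phi_\Omega$ is a real eigenfunction for the smallest nonzero Neumann eigenvalue of $-\Delta$ on $\Omega$. The body has a \emph{spectral gap} if this eigenvalue is simple.
\end{definition}

\begin{theorem}[de Dios Pont]\label{thm:main}
There are smooth, centrally symmetric convex bodies $\Omega_d\subset\R^d$, $d\ge1$, each with a spectral gap, such that
\[
\lim_{d\to\infty}\frac{\max_{\Omega_d}\phi_{\Omega_d}}{\max_{\partial\Omega_d}\phi_{\Omega_d}}
=\lim_{d\to\infty}\frac{\min_{\Omega_d}\phi_{\Omega_d}}{\min_{\partial\Omega_d}\phi_{\Omega_d}}>1 .
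\]
Thus, for large $d$, neither extremum of $\phi_{\Omega_d}$ is attained on the boundary.
\end{theorem}

Like the original examples, ours are invariant under all coordinate reflections and under rotations of the last $d-2$ coordinates. We do not obtain an explicit dimension.

The framework comes from \cite{dDP}: barrel-shaped bodies whose radial variable acts as time for a heat equation, a small convex potential that prescribes a profile with three bumps on the side of a rectangle, and long wings of negligible volume. No result of \cite{dDP} is used. The proof is shorter for three reasons.
\begin{enumerate}
\item In \cite{dDP} the outer bumps are removed by transporting the profile along a specially designed flow. This takes a glued convex potential and two further limits. Here the profile stays constant along the wings, and the bumps are cut off by rounding the corners.
\item In \cite{dDP} the convergence of eigenfunctions rests on a dimension-free Harnack inequality, ultracontractivity, couplings and hitting times. We normalize in $L^\infty$ rather than $L^2$, after which one classical gradient bound supplies all the compactness.
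\item Our bodies are smooth from the start, so the counterexamples need no approximation step.
\end{enumerate}

\subsection{Main ideas of the proof}

\noindent\textbf{Step 1: Turning the radius into time.} (Theorem~\ref{thm:barrel}) Over each point of a long planar set $K$ we place a ball in $\R^n$ of radius close to $\sqrt{n/2}$. Tiny changes of the radius change the volume of this ball greatly. We use them to concentrate the volume over a central rectangle $R$, with density $e^{-V}$. As $n\to\infty$, the first eigenfunction converges on the outer shell to the eigenfunction of $(R,V)$, continued constantly along the two wings $K\setminus R$. Moving inwards, it evolves by $\partial_th=\Delta h+\lambda h$. We therefore want the maximum of $h$ to lie off the parabolic boundary.

\noindent\textbf{Step 2: Choosing the profile.} (Proposition~\ref{prop:pert}) A small explicit $V$ makes the initial value of $h$ on the right wing equal to $1+\eps q(y)+O(\eps^2)$, where $y\in[-1,1]$ is the transverse coordinate. The function $q$ is a sum of two cosines. Its heat flow has a global maximum at $y=0$ and lower local maxima at $y=\pm1$.

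\noindent\textbf{Step 3: Cutting off the warm corners.} (Proposition~\ref{prop:corner}) The factor $e^{\lambda t}$ favors the final time, and the shape of $q$ favors the line $y=0$ over the long sides of $K$. Only the far end of the wing can still compete. Rounding its corners removes part of the warm strips along $y=\pm1$, which leaves the far end strictly cooler than the middle of the wing.

\subsection*{Notation}
Points of $\R^{n+2}$ are written $(z,w)$, with $z=(x,y)\in\R^2$ and $w\in\R^n$. The outer unit normal is $\nu$, and in the plane its components are $\nu_x,\nu_y$. Throughout,
\[
R=[-\pi/2,\pi/2]\times[-1,1],\qquad T=1/4 .
\]
We fix a smooth convex function $\chi:\R\to[0,\infty)$ that vanishes exactly on $(-\infty,-1/3]$ and has $\chi(0)=1$. By convexity, $\chi'>0$ on $(-1/3,\infty)$.

\section{Proof of Theorem~\ref{thm:main}}

We state the three ingredients and deduce the theorem from them. They are proved in Sections~\ref{sec:barrel}--\ref{sec:wings}.

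\subsection{From the plane to high dimensions}

For $L\ge5$ let
\[
g(x,y)=\chi(|x|-L)+\chi(|y|-1),\qquad K=\{g\le1\}.
\]
The set $K$ is a smooth convex body. It is the rectangle $[-L,L]\times[-1,1]$ with its corners rounded inside the four squares where $|x|>L-1/3$ and $|y|>2/3$. We write $P_t$ for the Neumann heat semigroup of $K$, and
\[
\Gamma=(K\times\{0\})\cup(\partial K\times[0,T])
\]
for the parabolic boundary of $K\times[0,T]$.

\begin{definition}
Let $V:\R^2\to\R$ be smooth, convex, and even in each variable. An \emph{eigenfunction of $(R,V)$} with eigenvalue $\lambda$ is a nonzero $\phi\in H^1(R)$ such that
\[
\int_R\nabla\phi\cdot\nabla\psi\,e^{-V}=\lambda\int_R\phi\,\psi\,e^{-V}\qquad\text{for all }\psi\in H^1(R).
\]
We call $V$ \emph{admissible} if the smallest nonzero eigenvalue $\lambda$ is simple and less than $2$, and its eigenfunction $\phi$ is continuous on $R$ and odd in $x$. In that case we extend $\phi$ to a function $\Phi$ on $K$ by setting $\Phi(x,y)=\phi(\pm\pi/2,y)$ for $\pm x\ge\pi/2$. The \emph{heat extension} is the continuous function
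\[
h(z,t)=e^{\lambda t}P_t\Phi(z),\qquad (z,t)\in K\times[0,T].
\]
\end{definition}

\begin{definition}
Let $G(x)=\chi(|x|-\pi/2-1/3)$, a smooth convex function that vanishes exactly for $|x|\le\pi/2$. The \emph{barrel} $\B_n\subset\R^{n+2}$ is the set of $(z,w)$ with
\begin{equation}\label{eq:barrel}
g(z)+\chi\Big(n\big(|w|^2+V(z)+n^{1/4}G(x)-n/2\big)\Big)\le1 .
\end{equation}
\end{definition}

\begin{theorem}[Limit of the barrels]\label{thm:barrel}
Fix $L\ge5$ and an admissible $V$. For large $n$, the set $\B_n$ is a smooth convex body with a spectral gap. There are functions $t_n:\R^n\to[0,T]$ such that:
\begin{enumerate}
\item the map $(z,w)\mapsto(z,t_n(w))$ sends $\B_n$ onto $K\times[0,T]$ and $\partial\B_n$ onto $\Gamma$;
\item with a suitable normalization, $\max_{(z,w)\in\B_n}|\phi_{\B_n}(z,w)-h(z,t_n(w))|\to0$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{A small potential with a prescribed profile}

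We use the following solution of the Neumann heat equation on $[-1,1]$, and its initial value:
\[
Q(y,t)=e^{\pi^2(T-t)}\cos\pi y+e^{4\pi^2(T-t)}\cos2\pi y,\qquad q(y)=Q(y,0).
\]
Note that $Q(0,T)=2$.

\begin{proposition}\label{prop:pert}
There is a constant $C$ such that for every small $\eps>0$ some admissible $V$ has $|\lambda-1|\le C\eps$ and an eigenfunction $\phi$ for $\lambda$ with
\[
|\phi(\pi/2,y)-1-\eps q(y)|\le C\eps^2,\qquad
\phi(x,y)\le1+\eps q(y)+C\eps^2\qquad\text{for }(x,y)\in R .
\]
\end{proposition}

\subsection{The effect of the rounded corners}

Regard $q$ as a function on $K$ that does not depend on $x$. If the corners were square, $P_tq$ would equal $Q$, and would take its maximum $Q(0,t)$ along the whole segment $y=0$, endpoints included. Rounding them changes this by a definite amount.

\begin{proposition}\label{prop:corner}
There is $c>0$, independent of $L\ge5$, such that
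\[
P_tq(z)\le Q(0,t)-c\qquad\text{for all }z\in\partial K,\ t\in[T/2,T].
\]
\end{proposition}

\subsection{The heat extension has an interior hot spot}

\begin{proposition}\label{prop:spot}
Let $\eps>0$ be small, let $V$ and $\phi$ be as in Proposition~\ref{prop:pert}, and let $L=1/\eps$. Then $h((L/2,0),T)>\max_\Gamma h$.
\end{proposition}

\begin{proof}
Constants in this proof do not depend on $\eps$. By Proposition~\ref{prop:pert} we have $\Phi\le1+\eps q+C\eps^2$ on all of $K$. Since $\Phi$ is odd in $x$, also $|\Phi|\le 1+C\eps\le2$.

\emph{The boundary.} For $t\le T/2$, and in particular on $K\times\{0\}$, we have
\begin{equation}\label{eq:early}
h\le e^{\lambda T/2}(1+C\eps)\le e^{\lambda T}.
\end{equation}
On $\partial K\times[T/2,T]$, Proposition~\ref{prop:corner} gives
\begin{equation}\label{eq:late}
h\le e^{\lambda t}\big(1+\eps Q(0,t)-c\eps+C\eps^2\big)\le e^{\lambda T}\big(1+2\eps-c\eps+C\eps^2\big).
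\end{equation}
The second inequality holds because the middle expression has $t$-derivative $e^{\lambda t}(\lambda+O(\eps))>0$.

\emph{The middle of the wing.} On the rectangle $[2,L-2]\times[-1,1]\subset K$, the function $v=P_t\Phi-1-\eps Q$ solves the heat equation. It satisfies $\partial_yv=0$ on $y=\pm1$, $|v|\le C$ everywhere, and $v\ge-C\eps^2$ at $t=0$. The comparison principle (Lemma~\ref{lem:comp}) gives
\[
v+C\eps^2+Ce^t\big(e^{2-x}+e^{x+2-L}\big)\ge0 .
\]
Take $x=L/2$, $y=0$, $t=T$. As $e^{-L/2}\le C\eps^2$, we obtain
\[
h((L/2,0),T)\ge e^{\lambda T}\big(1+2\eps-C\eps^2\big).
\]
For small $\eps$ this exceeds the bounds in \eqref{eq:early} and \eqref{eq:late}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps$, $L$ and $V$ as in Proposition~\ref{prop:spot}, and put $\Omega_d=\B_{d-2}$ for large $d$. The symmetries of $\Omega_d$ can be read from \eqref{eq:barrel}. The function $h$ is odd in $x$ and does not vanish identically at $t=0$. Hence $\max_\Gamma h=-\min_\Gamma h>0$ and $\max h=-\min h$. By Theorem~\ref{thm:barrel}, both ratios in Theorem~\ref{thm:main} converge to $\max h/\max_\Gamma h$, which is larger than $1$. Changing the normalization of $\phi_{\Omega_d}$ at most exchanges the two ratios.

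The finitely many remaining dimensions do not affect the limits. For these, take a smooth centrally symmetric convex body close to the box $[-2,2]\times[-1,1]^{d-1}$. It has a spectral gap because the box has one, and each Neumann eigenvalue of a convex body is continuous in the Hausdorff distance \cite{Ross}.
\end{proof}

\section{Proof of Theorem~\ref{thm:barrel}}\label{sec:barrel}

In this section $L$ and $V$ are fixed and $n$ is large. We write $\lambda_n$ for the smallest nonzero Neumann eigenvalue of $\B_n$.

\subsection{First properties of the barrels}

The left side of \eqref{eq:barrel} is smooth and convex, and it vanishes at the origin. Its gradient is therefore nonzero on the level set $1$, so $\B_n$ is convex with smooth boundary.

For $z\in K$ define $\theta(z)\in[-1/3,0]$ by $\chi(\theta(z))=1-g(z)$. The function $\theta$ is continuous on $K$ and smooth in the interior $K^\circ$. Solving \eqref{eq:barrel} for $|w|$ gives
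\[
\B_n=\{(z,w):z\in K,\ |w|\le\rho_n(z)\},\qquad \rho_n^2=n/2-V-n^{1/4}G+\theta/n .
\]
In particular $\rho_n=\sqrt{n/2}+O(n^{-1/4})$ uniformly on $K$. Set
\[
r_n=\min_K\rho_n,\qquad t_n(w)=T\big(1-|w|^2/r_n^2\big)_+ .
\]
A point of $\B_n$ lies on the boundary exactly when $z\in\partial K$ or $|w|=\rho_n(z)$. This proves part 1 of the theorem.

The volume of the ball over $z$ is proportional to $m_n(z)=(2\rho_n(z)^2/n)^{n/2}$. We have $m_n\le\exp(-V-n^{1/4}G)$ on $K$, and $m_n\to e^{-V}$ on $R$. By dominated convergence,
\begin{equation}\label{eq:mass}
m_n\to e^{-V}\mathbf 1_R\quad\text{in }L^1(K).
\end{equation}
Differentiating the formula for $\rho_n^2$ shows that
\begin{equation}\label{eq:drift}
\nabla\rho_n\to0,\qquad n^{-1/4}\nabla\log m_n\to-\nabla G\qquad\text{locally uniformly in }K^\circ .
\end{equation}

\begin{lemma}\label{lem:basic}
We have $\limsup_n\lambda_n\le\lambda$. For large $n$, every first eigenfunction $u$ of $\B_n$ is radial in $w$ and satisfies $|\nabla u|\le3\max|u|$.
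\end{lemma}

\begin{proof}
A smooth function $\psi(z)$ that is odd in $x$ has mean zero on $\B_n$. If it does not vanish identically on $R$, then \eqref{eq:mass} gives
\[
\lambda_n\le\frac{\int_K|\nabla\psi|^2m_n}{\int_K\psi^2m_n}\longrightarrow\frac{\int_R|\nabla\psi|^2e^{-V}}{\int_R\psi^2e^{-V}} .
\]
Letting $\psi\to\phi$ in $H^1(R)$ proves the first claim. Thus $\lambda_n<2$ for large $n$, and the gradient bound follows from Lemma~\ref{lem:grad}.

Let $v$ be $u$ minus its average over the rotations of $w$. Then $v$ lies in the same eigenspace and has mean zero on every sphere $\{z\}\times\{|w|=r\}$. The Poincar\'e inequality on these spheres gives
\[
\lambda_n\int v^2=\int|\nabla v|^2\ge\frac{n-1}{\max\rho_n^2}\int v^2=(2+o(1))\int v^2 .
\]
Since $\lambda<2$, we conclude that $v=0$ for large $n$.
\end{proof}

Now let $u_n$ be any first eigenfunctions with $\max|u_n|=1$. They are $3$-Lipschitz, because $\B_n$ is convex. Let $f_n(z)$ be the value of $u_n(z,w)$ on $|w|=r_n$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which
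\begin{equation}\label{eq:sub}
f_n\to f\ \text{ uniformly on }K,\qquad\lambda_n\to\mu\in[0,\lambda],
\end{equation}
with $f$ Lipschitz. The next two lemmas concern any such subsequence.

\subsection{The limit on the outer shell}

\begin{lemma}\label{lem:shell}
We have $f=a\Phi$ for some $a\in\R$. If $a\ne0$, then $\mu=\lambda$.
\end{lemma}

\begin{proof}
Let $\bar u_n(z)$ and $F_n(z)$ be the averages of $u_n$ and $\nabla_zu_n$ over the ball $|w|\le\rho_n(z)$. The average of $\rho_n-|w|$ over this ball is $\rho_n/(n+1)$, so
\[
|\bar u_n-f_n|\le3(\rho_n-r_n)+3\rho_n/(n+1)\to0
\]
uniformly on $K$. Next, $\bar u_n(z)$ is the average of $u_n(z,\rho_n(z)\omega)$ over $|\omega|\le1$. Differentiating this in $z$ gives $|\nabla\bar u_n-F_n|\le3|\nabla\rho_n|$ in $K^\circ$. By \eqref{eq:drift}, $F_n\to\nabla f$ as distributions. Since $|F_n|\le3$, the convergence also holds weak-$*$ in $L^\infty(K)$.

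Testing the eigenvalue equation against a smooth function $\psi(z)$ gives
\begin{equation}\label{eq:weak}
\int_Km_n\,F_n\cdot\nabla\psi=\lambda_n\int_Km_n\,\bar u_n\,\psi .
\end{equation}
Also $\int_Km_n\bar u_n=0$, as $u_n$ has mean zero. By \eqref{eq:mass}, these identities become in the limit
\[
\int_R\nabla f\cdot\nabla\psi\,e^{-V}=\mu\int_Rf\,\psi\,e^{-V},\qquad\int_Rf\,e^{-V}=0 .
\]
So $f|_R$ is either zero or a nonconstant eigenfunction of $(R,V)$ with eigenvalue $\mu\le\lambda$. Hence $f|_R=a\phi$, and $\mu=\lambda$ unless $a=0$.

To find $f$ on the wings, take $\psi\in C_c^\infty(K^\circ)$ and use $\psi/m_n$ in \eqref{eq:weak}:
\[
\int_KF_n\cdot\nabla\psi-\int_K\psi\,F_n\cdot\nabla\log m_n=\lambda_n\int_K\bar u_n\,\psi .
\]
The first and last terms are bounded. Dividing by $n^{1/4}$ and using \eqref{eq:drift}, we get $\int_K\psi\,G'(x)\,\partial_xf=0$. Since $G'(x)\ne0$ for $|x|>\pi/2$, the function $f$ is constant along horizontal segments in each wing. Thus $f=a\Phi$.
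\end{proof}

\subsection{The heat equation in the interior}

\begin{lemma}\label{lem:inside}
Let $H(z,t)=e^{\mu t}P_tf(z)$. Then $u_n(z,w)-H(z,t_n(w))\to0$ uniformly on $\B_n$.
\end{lemma}

\begin{proof}
For $|w|\ge r_n$ we have $t_n(w)=0$, and the claim follows from $|u_n(z,w)-f_n(z)|\le3(\rho_n(z)-r_n)$.

The rest of $\B_n$ is the cylinder $K\times\{|w|<r_n\}$, where we separate variables. Let $\xi$ be a Neumann eigenfunction of $K$ with eigenvalue $\sigma\ge0$, and let $b_n(w)=\int_Ku_n(z,w)\xi(z)\,dz$. Both $u_n(\cdot,w)$ and $\xi$ have zero normal derivative on $\partial K$, so Green's formula gives $\Delta b_n=(\sigma-\lambda_n)b_n$ for $|w|<r_n$. Being a radial solution of this equation, $b_n$ is a power series in $|w|^2$. From $\Delta|w|^{2j}=2j(n+2j-2)|w|^{2j-2}$ we find
\[
b_n(w)=b_n(0)\,E_n\Big((\sigma-\lambda_n)\frac{|w|^2}{2n}\Big),\qquad
E_n(s)=\sum_{j\ge0}\frac{s^j}{j!}\prod_{i=0}^{j-1}\frac n{n+2i}.
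\]
Each product is at most $1$ and tends to $1$, so $E_n(s)\to e^s$ locally uniformly. Moreover $b_n(0)$ is bounded, and $|w|^2/(2n)=T-t_n(w)+o(1)$ because $r_n^2/(2n)\to T$. Therefore, uniformly for $|w|\le r_n$,
\[
b_n(w)=b_n(0)\,e^{(\sigma-\mu)(T-t_n(w))}+o(1).
\]
On $|w|=r_n$ the left side tends to $\int_Kf\xi$. This determines the limit of $b_n(0)$, and gives
\begin{equation}\label{eq:coeff}
b_n(w)=e^{(\mu-\sigma)t_n(w)}\int_Kf\xi+o(1)=\int_KH(z,t_n(w))\,\xi(z)\,dz+o(1).
\end{equation}

Take any points $w_n$ with $|w_n|\le r_n$. The functions $u_n(\cdot,w_n)-H(\cdot,t_n(w_n))$ are bounded and equicontinuous on $K$. By \eqref{eq:coeff}, each of their uniform subsequential limits is orthogonal to every $\xi$, and so is zero. Hence they tend to zero uniformly.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:barrel}]
Since $\max|u_n|=1$, Lemma~\ref{lem:inside} gives $\max|H|=1$. In particular $f\ne0$. By Lemma~\ref{lem:shell}, $\mu=\lambda$ and $H=ah$, with $a=\pm1/\max|h|$.

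Fix $z_0\in K$ with $\Phi(z_0)>0$. If $\lambda_n$ were multiple for infinitely many $n$, then for these $n$ we could choose $u_n$ to satisfy the linear condition $f_n(z_0)=0$. This would give $a\Phi(z_0)=0$, which is impossible. So $\B_n$ has a spectral gap for all large $n$.

Finally, choose the sign of $u_n$ so that $f_n(z_0)\ge0$. Then $a=1/\max|h|$ along every subsequence as in \eqref{eq:sub}. Part 2 therefore holds along the whole sequence, with $\phi_{\B_n}=(\max|h|)\,u_n$.
\end{proof}

\section{The perturbation on the rectangle}\label{sec:pert}

\begin{proof}[Proof of Proposition~\ref{prop:pert}]
In the sums below $k$ runs over $\{\pi,2\pi\}$, so that $q=\sum e^{k^2T}\cos ky$. We take $V=\eps U$, where
\[
U=p(y)\cos2x+M(x^2+y^2),\qquad p=\sum p_k\cos ky,\qquad p_k=\tfrac18k^2(k^2+8)e^{k^2T}.
\]
The first term of $U$ has bounded Hessian, so we can fix $M$ large enough that $U$ is convex on $\R^2$.

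\textbf{1. The eigenfunction depends smoothly on $\eps$.} The Neumann eigenvalues of $R$ begin with $0,1,\pi^2/4$, and the eigenfunction for $1$ is $\sin x$. By cosine expansion, the domain of the Neumann Laplacian is $X=\{v\in H^2(R):\partial_\nu v=0\}$. This space embeds in $C(R)$. Let $X_0\subset X$ be the hyperplane $\int_{-1}^1v(\pi/2,y)\,dy=0$, which does not contain $\sin x$. The map
\[
\R\times\R\times X_0\to L^2(R),\qquad(\eps,\lambda,v)\mapsto(-\Delta+\eps\nabla U\cdot\nabla-\lambda)(\sin x+v)
\]
is smooth and vanishes at $(0,1,0)$. Its derivative there in $(\lambda,v)$ is $(\ell,\beta)\mapsto(-\Delta-1)\beta-\ell\sin x$. This is an isomorphism because the eigenvalue $1$ is simple. The implicit function theorem gives an eigenpair of $(R,\eps U)$ of the form
\begin{equation}\label{eq:expand}
\lambda=1+\eps\ell+O(\eps^2),\qquad\phi=\sin x+\eps\beta+O(\eps^2)\quad\text{uniformly on }R,
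\end{equation}
with $\beta\in X_0$.

The weight $e^{-\eps U}$ changes Rayleigh quotients by a factor $1+O(\eps)$. By the min-max principle, $\lambda$ is then the smallest nonzero eigenvalue, and it is simple. Simplicity makes $\phi$ even or odd in $x$, and \eqref{eq:expand} shows that it is odd. Thus $V$ is admissible.

\textbf{2. The first-order term.} The terms of order $\eps$ in the equation give
\[
(-\Delta-1)\beta=\ell\sin x-\partial_xU\cos x=p(y)(\sin x+\sin3x)+(\ell\sin x-2Mx\cos x).
\]
The function
\[
\beta_1=\sum p_k\Big(\frac{\sin x}{k^2}+\frac{\sin3x}{k^2+8}\Big)\cos ky
\]
belongs to $X_0$ and solves $(-\Delta-1)\beta_1=p(y)(\sin x+\sin3x)$. By the choice of $p_k$, it satisfies $\beta_1(\pi/2,y)=q(y)$.

Let $\beta_0=\beta-\beta_1$. Then $(-\Delta-1)\beta_0$ depends only on $x$. Every cosine mode that depends on $y$ has eigenvalue larger than $1$, so $\beta_0$ also depends only on $x$. As an element of $X_0$, it is then $C^1$ and vanishes at $x=\pi/2$. We conclude that $\beta$ is Lipschitz and that $\beta(\pi/2,y)=q(y)$. With \eqref{eq:expand}, this proves the first estimate.

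For the second, put $s=\pi/2-x\in[0,\pi]$. Then $\sin x\le1-s^2/5$ and $\beta\le q(y)+Cs$, so
\[
\sin x+\eps\beta\le1+\eps q(y)+(C\eps s-s^2/5)\le1+\eps q(y)+2C^2\eps^2 .\qedhere
\]
\end{proof}

\section{The ends of the wings}\label{sec:wings}

\begin{proof}[Proof of Proposition~\ref{prop:corner}]
For $0\le t\le T$ we have $Q(y,t)\le Q(0,t)$ and $Q(1,t)\le Q(0,t)-2$. Moreover
\begin{equation}\label{eq:slope}
\partial_yQ=-\pi\sin\pi y\,\Big(e^{\pi^2(T-t)}+4e^{4\pi^2(T-t)}\cos\pi y\Big)>0\qquad\text{for }2/3\le y<1,
\end{equation}
because $\cos\pi y\le-1/2$ there. On $\partial K$, the component $\nu_y$ vanishes when $|y|\le2/3$ and otherwise has the sign of $y$. Since $Q$ is even in $y$, it follows that $\partial_\nu Q=\nu_y\,\partial_yQ\ge0$ on $\partial K$, with strict inequality on the rounded arcs $2/3<|y|<1$.

The difference $D=Q-P_tq$ solves the heat equation in $K$ with zero initial value, and $\partial_\nu D=\partial_\nu Q\ge0$. By Lemma~\ref{lem:comp}, $D\ge0$. At boundary points with $|y|\ge2/3$, we get from \eqref{eq:slope} that
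\[
P_tq\le Q(y,t)\le Q(1,t)\le Q(0,t)-2 .
\]

The rest of $\partial K$ consists of the two segments $x=\pm L$, $|y|\le2/3$, on which $P_tq\le Q(0,t)-D$. By symmetry, it suffices to bound $D$ from below on the right segment, uniformly in $L$.

Up to translation, the end piece $E=K\cap\{x\ge L-1\}$ does not depend on $L$. Let $D_0$ solve the heat equation in $E$ with zero initial value, with $D_0=0$ on $x=L-1$, and with $\partial_\nu D_0=\partial_\nu Q$ on the rest of $\partial E$. This is a classical problem: $\partial_\nu Q$ vanishes near $x=L-1$, so odd reflection in that line turns it into a Neumann problem with smooth flux on a smooth domain. Lemma~\ref{lem:comp} gives $0\le D_0\le D$.

The flux through the arcs is positive at all times. By the strong maximum principle, $D_0$ is therefore positive in the interior of $E$ for $t>0$. It cannot vanish on the segment $x=L$, $|y|\le2/3$ at a positive time either, since Hopf's lemma would give $\partial_\nu D_0<0$ at such a point. Let $c_0>0$ be the minimum of $D_0$ on this segment over $t\in[T/2,T]$. It does not depend on $L$, and the proposition holds with $c=\min(c_0,2)$.
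\end{proof}

\appendix
\section{Two classical estimates}

We have used the following textbook facts about the heat equation on a smooth bounded domain (see \cite{Fri}). The Neumann problem with continuous initial value and smooth flux has a unique solution, continuous for $t\ge0$ and smooth up to the boundary for $t>0$. A nonnegative solution that vanishes at an interior point at time $t>0$ vanishes at all earlier times (the strong maximum principle). If it is positive in the interior, then $\partial_\nu v<0$ at any boundary zero with $t>0$ (Hopf's lemma). The last two facts only require the boundary to be smooth near the point in question.

The two lemmas below are also well known, and we include their proofs for completeness. For sharper forms of the first, see \cite{LY,Spe}.

\begin{lemma}[Gradient bound]\label{lem:grad}
Let $u$ be a Neumann eigenfunction with eigenvalue $\lambda>0$ on a smooth convex body of any dimension. Then $|\nabla u|\le2\sqrt\lambda\,\max|u|$.
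\end{lemma}

\begin{proof}
Assume $\max|u|=1$ and let $S=|\nabla u|^2+2\lambda u^2-4\lambda$. Then
\[
\tfrac12\Delta S=|D^2u|^2+\lambda|\nabla u|^2-2\lambda^2u^2\ge\lambda S .
\]
On the boundary $\nabla u$ is tangent. Differentiating $\nabla u\cdot\nu=0$ along it gives $\partial_\nu S=-2\,\mathrm{II}(\nabla u,\nabla u)\le0$, where the second fundamental form $\mathrm{II}$ is nonnegative by convexity. Hence
\[
2\lambda\int S_+^2\le\int S_+\Delta S\le-\int|\nabla S_+|^2\le0 ,
\]
so $S\le0$.
\end{proof}

\begin{lemma}[Comparison principle]\label{lem:comp}
Let $E\subset\R^2$ be a convex body. Let $v$ be continuous on $E\times[0,T]$, smooth up to the boundary for $t>0$, and satisfy $\partial_tv=\Delta v$ and $v(\cdot,0)\ge0$. Suppose that for each $t>0$, at almost every point of $\partial E$, either $v\ge0$ or $\partial_\nu v\ge0$. Then $v\ge0$.
\end{lemma}

\begin{proof}
With $v_-=\max(-v,0)$, we have
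\[
\frac12\frac{d}{dt}\int_Ev_-^2=-\int_E|\nabla v_-|^2-\int_{\partial E}v_-\,\partial_\nu v\le0 ,
\]
and $\int_Ev_-^2$ vanishes at $t=0$.
\end{proof}

\end{document}
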